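# Relatively complete fans over bases of any dimension

Claude

*Autonomous unpublished manuscript*

**Contents**

§0. Introduction
§1. Situation
§2. Main theorems
§3. Necessity of the kernel condition
§4. Structure of the monodromy
§5. Construction of a relatively complete fan
§6. A fan adapted to the Hodge classes
§7. Finite families in arbitrary weights
§8. Log intermediate Jacobians
§9. Examples
§10. Relationship with other works

## §0. Introduction

Let $S$ be a complex manifold and $S^*$ the complement of a normal crossing divisor. Let $H'$ be a polarized variation of Hodge structure of weight $-1$ on $S^*$ with unipotent local monodromy, for instance one coming from $H^{2r-1}(X^*/S^*)(r)$ for a smooth projective family $X^*\to S^*$. Fix $s\in S$, and let $N_1,\dots,N_n$ be the logarithms of the local monodromies at $s$.

Log Hodge theory extends the intermediate Jacobian of $H'$ across $s$ to a space $J_\Sigma$, which depends on a fan or weak fan $\Sigma$ of nilpotent cones. When $S$ is a disc, Kato, Nakayama and Usui [KNU10a] proved that $\Sigma$ can be taken *relatively complete*: it contains every admissible nilpotent cone up to finite subdivision.

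We decide when this theorem holds over a base of arbitrary dimension. A relatively complete fan exists if and only if
$$\operatorname{Ker}(N_1+\dots+N_n)=\operatorname{Ker}N_1\cap\dots\cap\operatorname{Ker}N_n .\tag{0.1}$$
Passing to weak fans does not help. If (0.1) fails, no model $J_\Sigma$ receives both the zero section and all one-parameter degenerations over $s$ (Theorem 1).

We then prove a statement which needs no condition on the monodromy. Any finite family of nilpotent orbits lifting the monodromy cone fits, after subdivision, into one weak fan. This holds in every dimension and for every weight filtration (Theorem 2). Hence finitely many admissible normal functions extend, near $s$ and after a log modification, to one model (§8). This was known over surfaces, and for a single normal function (§10). The finiteness of the family cannot be dropped (§9).

## §1. Situation

**1.1.** Let $\Lambda$ be a lattice and $C$ a sharp rational polyhedral cone spanning $\Lambda_{\mathbf R}$. The relative interior of a cone $\alpha$ is written $\alpha^\circ$. Let $H$ be a lattice with a rational increasing filtration $W$ and polarization forms on the $\operatorname{gr}^W_w$. We are given the following data on $\operatorname{gr}^W$.

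- A linear family $N_t$ ($t\in\Lambda_{\mathbf R}$) of commuting nilpotent infinitesimal isometries of the $\operatorname{gr}^W_w$, such that $\exp N_\lambda$ is integral for $\lambda\in\Lambda$.
- A filtration $F'$ such that $N_tF'^k\subset F'^{k-1}$, and such that $\exp(\sqrt{-1}N_t)F'$ is a polarized Hodge structure on each $\operatorname{gr}^W_w$ for every $t\in C$.

Put $Z'=\{\exp(N_z)F'\mid z\in\Lambda_{\mathbf C}\}$. Polarized log Hodge structures on a log point $s$ give such data, with $\Lambda=\pi_1(s^{\log})$, once $F'$ is moved far enough inside $Z'$. In §0 we have $C=\mathbf R_{\ge0}^n$ and $N_t=\sum t_kN_k$.

Let $\mathfrak g$ be the space of pairs $x=(t,\xi)$ with $t\in\Lambda_{\mathbf R}$, $\xi\in\operatorname{End}(H_{\mathbf R},W)$ and $\operatorname{gr}^W\xi=N_t$. We put $p(x)=t$ and let $x$ act on $H_{\mathbf R}$ through $\xi$. Let $\Gamma$ be the group of pairs $(\lambda,\gamma)\in\Lambda\times\operatorname{Aut}(H,W)$ with $\operatorname{gr}^W\gamma=\exp N_\lambda$. It acts on $\mathfrak g$ by conjugating $\xi$.

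**1.2.** A *nilpotent cone* is a sharp rational polyhedral cone $\sigma\subset p^{-1}(C)$ whose elements commute. It is *admissible* if the relative monodromy filtration $M(x,W)$ exists for each $x\in\sigma$ and depends only on the smallest face containing $x$.

A pair $(\sigma,F)$ is a *nilpotent orbit* if the following hold:

- $\sigma$ is admissible;
- $xF^k\subset F^{k-1}$ for all $x\in\sigma$ (transversality);
- for generators $x_l$ of $\sigma$ and $y_l\gg0$, the filtration $\exp(\sqrt{-1}\sum y_lx_l)F$ induces polarized Hodge structures on $\operatorname{gr}^W$.

It *lies over $s$* if $p(\sigma)$ meets $C^\circ$ and $\operatorname{gr}^WF\in Z'$. Under these two conditions the third requirement is automatic. It is also automatic if $\operatorname{gr}^WF=F'$.

A set of nilpotent cones closed under faces is a *fan* if two of its cones with a common interior point are equal. It is a *weak fan* [KNU10b] if this is required only of two cones which form nilpotent orbits with a common $F$. Each rational ray of $\mathfrak g$ contains the logarithm of an element of $\Gamma$. So strong compatibility with $\Gamma$ simply means $\Gamma$-stability.

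**1.3.** We use the following facts.

(H1) ([Sch73], [CK82].) For $t\in C$, let $M(t)$ be the monodromy filtration of $N_t$ on $\operatorname{gr}^W_w$, centred at $w$. It depends only on the smallest face of $C$ containing $t$, and $(M(t),F')$ is a mixed Hodge structure polarized by $N_t$. Conversely, if an $\mathbf R$-split mixed Hodge structure $(M,F)$ is polarized by $N$, then $\exp(\sqrt{-1}N)F$ is a polarized Hodge structure [CKS86, 3.12].

(H2) ([Kas86].) Let $(\sigma,F)$ be a nilpotent orbit and $M=M(x,W)$ with $x\in\sigma^\circ$. Then $(M,F)$ is a mixed Hodge structure, the $W_w$ are substructures, and the elements of $\sigma$ are morphisms of type $(-1,-1)$.

(H3) In a real mixed Hodge structure $(M,F)$, a real element of $F^{-1}\cap M_{-2}$ lies in Deligne's $I^{-1,-1}$. In particular, a real element of $F^{-1}\cap M_{-3}$ is zero.

(H4) ([KNU08, Theorem 0.5].) A real mixed Hodge structure has a canonical real splitting of its weight filtration, functorial for isomorphisms. Suppose real operators $\theta_1,\dots,\theta_r$ and a filtration $F$ generate an admissible nilpotent orbit with polarized graded quotients. Then the canonical splitting of $(W,\exp(\sqrt{-1}\sum y_l\theta_l)F)$ converges to a splitting of $W$ as $y_1/y_2,\dots,y_{r-1}/y_r,y_r\to\infty$.

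**1.4.** The *case of intermediate Jacobians* is $H=H'\oplus\mathbf Ze$, with $H'=W_{-1}$ of weight $-1$ and $e$ of type $(0,0)$. Put $V=H'_{\mathbf Q}$. Then $\mathfrak g=\Lambda_{\mathbf R}\times V_{\mathbf R}$, where $(t,v)$ sends $e$ to $v$. The group $\Gamma=H'\rtimes\Lambda$ acts by
$$(t,v)\mapsto(t,\ \exp(N_\lambda)v+N_th)\qquad(h\in H',\ \lambda\in\Lambda).$$
The elements $(t,v)$ and $(t',v')$ commute if and only if $N_tv'=N_{t'}v$.

Since $M(t)$ is centred at $-1$ on $V$, we have
$$\operatorname{Ker}N_t\subset M(t)_{-1},\qquad \operatorname{Ker}N_t^2\subset M(t)_0,\qquad \operatorname{Ker}N_t\cap\operatorname{Im}N_t\subset M(t)_{-2}\subset\operatorname{Im}N_t .$$
The filtration $M((t,v),W)$ exists if and only if $v=N_ta$ for some $a$ (cf. [KNU10a, §11]). It is then the direct sum of $M(t)$ and the line $\mathbf R(e-a)$ placed in weight $0$.

The filtrations inducing $F'$ are the $F_b=F'\oplus\mathbf C(e-b)$ with $b\in V_{\mathbf C}$, where $e-b$ has Hodge degree $0$. Transversality of $(t,v)$ for $F_b$ reads
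$$v-N_tb\in F'^{-1}.\tag{1.1}$$

## §2. Main theorems

**Theorem 1.** *In the case of intermediate Jacobians, the following are equivalent.*

(a) *$\operatorname{Ker}N_t=\bigcap_{t'\in C}\operatorname{Ker}N_{t'}$ for one, or equivalently every, $t\in C^\circ$.*

(b) *There is a relatively complete fan.*

(c) *There is a $\Gamma$-stable fan which carries every nilpotent orbit lying over $s$.*

(d) *There is a weak fan, not necessarily $\Gamma$-stable, which carries $(C\times\{0\},F_0)$ and all $(\mathbf R_{\ge0}(t,0),F_b)$ with $t\in C^\circ$ rational and $N_tb=0$.*

As in [KNU10a], a *relatively complete fan* is a $\Gamma$-stable fan $\Sigma$ of admissible cones such that every admissible nilpotent cone has a finite subdivision into cones contained in members of $\Sigma$.

We say that $\Sigma$ *carries* $(\sigma,F)$ if $\sigma$ is a finite union of rational polyhedral cones of dimension $\dim\sigma$, each contained in some $\tau\in\Sigma$ for which $(\tau,F)$ is a nilpotent orbit.

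The two forms of (a) agree because the rank of $N_t$ is determined by $M(t)$. Condition (a) is trivially true if $\dim C=1$, so Theorem 1 contains the main theorem of [KNU10a].

**Theorem 2.** *Let $(H,W)$ be arbitrary. Let $(\sigma_1,F_1),\dots,(\sigma_m,F_m)$ be nilpotent orbits lying over $s$ with $p(\sigma_i)=C$. Then there are finite rational simplicial subdivisions $\Sigma_i$ of $\sigma_i$ such that*
$$\{\gamma\tau\mid\gamma\in\Gamma,\ \tau\in\Sigma_1\cup\dots\cup\Sigma_m\}$$
*is a weak fan.*

The implication (c)⇒(d) is clear. We prove (b)⇒(a) and (d)⇒(a) in §3, (a)⇒(b) in §5, and (a)⇒(c) in §6. Theorem 2 is proved in §7.

## §3. Necessity of the kernel condition

Assume (b) or (d). There are a rational cone $C_1\subset C$ of full dimension and a cone $\tau\in\Sigma$ containing $C_1\times\{0\}$. Replacing $\tau$ by a face, we may assume $C_1^\circ\times\{0\}\subset\tau^\circ$. In case (d), we choose them so that $(\tau,F_0)$ is a nilpotent orbit. Fix a rational $t\in C_1^\circ$. It suffices to show that $N_{t'}$ kills $\operatorname{Ker}N_t$ for every $t'\in C_1$.

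*Proof of* (b)⇒(a). Let $h\in H'\cap\operatorname{Ker}N_t$. Then $h\in\Gamma$ fixes the interior point $(t,0)$ of $\tau$, so $h\tau=\tau$. Hence $(t',kN_{t'}h)\in\tau$ for all $k\in\mathbf Z$ and $t'\in C_1$. Letting $k\to\pm\infty$ gives $(0,\pm N_{t'}h)\in\tau$. Since $\tau$ is sharp, $N_{t'}h=0$. ∎

*Proof of* (d)⇒(a). For each $b\in(\operatorname{Ker}N_t)_{\mathbf C}$ there is a cone $\tau'\in\Sigma$ with $(t,0)\in\tau'^\circ$ such that $(\tau',F_b)$ is a nilpotent orbit. By (1.1), the set of those $b$ for which a given $\tau'$ has these properties is empty or an affine subspace.

The set $\Sigma$ is countable, and a finite-dimensional complex vector space is not a countable union of proper affine subspaces. So one cone $\tau'$ serves for all $b$. Taking $b=0$ and using the weak fan condition, we get $\tau'=\tau$.

Now (1.1) gives $N_{t'}b\in F'^{-1}$ for all $t'\in C_1$ and $b\in\operatorname{Ker}N_t$. For real $b$, the vector $N_{t'}b$ is real and lies in $N_{t'}M(t)_{-1}\subset M(t)_{-3}$. It vanishes by (H3). ∎

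## §4. Structure of the monodromy

In §§4–6 we assume (a). Fix a rational $t_0\in C^\circ$, and put $N=N_{t_0}$, $M=M(t_0)$ and $K=\operatorname{Ker}N\subset V$. Since $\operatorname{Im}N_t$ is the orthogonal of $\operatorname{Ker}N_t$, we have
$$N_tK=0,\qquad\operatorname{Im}N_t\subset\operatorname{Im}N\qquad\text{for all }t .$$
Let $U=K\cap M_{-2}\cap F'^{-1}$, a subspace of the rational vector space $V$. It does not change if $F'$ is replaced by another point of $Z'$.

A *block of length $j$* is a subspace $B=P\oplus NP\oplus\dots\oplus N^jP$ of $V$, with $N^j$ injective on $P$ and $N^{j+1}P=0$. For $j\ge1$ we also require the following.

(B1) There is a rational linear family $A_t\in\operatorname{End}(P_{\mathbf R})$ with $N_tN^l\pi=N^{l+1}A_t\pi$ for all $\pi\in P$ and $l\geq0$.

(B2) For some rational inner product $(\ ,\ )$ on $P$, all $A_t$ are self-adjoint, and they are positive semidefinite for $t\in C$.

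(B3) If $j\ge2$, then each $A_t$ with $t\in C$ is zero or invertible.

By (B2), $\operatorname{Ker}A_t$ and $\operatorname{Im}A_t$ depend only on the smallest face of $C$ containing $t$. In particular they are rational.

**Proposition 4.1.** *The space $V$ is a direct sum of blocks. One of them, possibly zero, can be taken to be a block $B^h=P^h\oplus NP^h$ of length $1$ with $NP^h=U$.*

*Proof.* Consider the conditions
$$(Y-k)M_k\subset M_{k-1},\qquad[Y,N_t]=-2N_t,\qquad(Y+2)U=0$$
on an endomorphism $Y$ of $V$. They form a system of affine linear equations over $\mathbf Q$. Deligne's grading of $(M,F')$ is a complex solution, by (H3). So there is a rational solution. It gives a splitting $V=\bigoplus V_k$ of $M$ in which all $N_t$ have degree $-2$ and $U\subset V_{-2}$.

Put $P_j=V_{j-1}\cap\operatorname{Ker}N^{j+1}$. Then $V=\bigoplus_{j\geq0}\bigoplus_{l=0}^jN^lP_j$. Let $j\ge1$ and $\pi\in P_j$. Since $\operatorname{Im}N_t\subset\operatorname{Im}N$, we can write $N_t\pi=N\pi'$ with $\pi'$ of degree $j-1$. Then $N^{j+1}\pi'=N_tN^j\pi=0$, because $N^j\pi\in K$. So $\pi'$ is primitive, and $A_t\pi=\pi'$ defines a family satisfying (B1).

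Identify $P_j$ with the primitive part of $\operatorname{gr}^M_{j-1}$. Up to sign, it is polarized by $\langle\pi,N^j\pi'\rangle$. The map $A_t=N^{-1}N_t$ is an endomorphism of this real Hodge structure, and
$$\langle A_t\pi,N^j\pi'\rangle=-\langle N_t\pi,N^{j-1}\pi'\rangle=\langle\pi,N^jA_t\pi'\rangle .$$
So all $A_t$ are self-adjoint for the positive definite Hodge form. The symmetric forms for which all $A_t$ are self-adjoint form a rational subspace, so one of them is rational and positive definite.

For $t\in C^\circ$, the map $N_t^j=N^jA_t^j$ is injective on $P_j$, so $A_t$ is invertible. Since $A_{t_0}=1$ and $C^\circ$ is connected, $A_t$ is positive definite on $C^\circ$. This proves (B2).

For $j\ge2$ the $A_t$ commute, because $N_tN_{t'}\pi=N^2A_tA_{t'}\pi$ and $N^2$ is injective on $P_j$. Using orthogonal complements, decompose $P_j$ into simple modules over the algebra generated by the $A_t$ with $t$ rational. On each summand such an $A_t$ is zero or invertible, by Schur's lemma. Since $\operatorname{Ker}A_t$ depends only on the face, (B3) follows.

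Finally $U\subset K\cap V_{-2}=NP_1$, so $U=NP^h$ with $P^h\subset P_1$. Let $\pi\in P^h$. By strictness of $N$, we have $N\pi=Nb$ with $b\in F'^0$. Then $\pi-b\in K_{\mathbf C}$, so $NA_t\pi=N_tb\in F'^{-1}$. Thus $P^h$ is stable under $A_t$ for rational $t$. Split $P_1$ into $P^h$ and its orthogonal complement. ∎

## §5. Construction of a relatively complete fan

**5.1.** Let $P$ and $A_t$ satisfy (B2), and let $\Pi\subset P$ be a lattice. Put
$$\Omega=\{(t,w)\in C\times P_{\mathbf R}\mid w\in\operatorname{Im}A_t\}.$$
For $\pi\in\Pi$, define a linear form $q_\pi$ and a cone $\kappa_\pi$ by
$$q_\pi(t,w)=(A_t\pi,\pi)-2(w,\pi),$$
$$\kappa_\pi=\{(t,w)\in C\times P_{\mathbf R}\mid q_\pi(t,w)\le q_{\pi'}(t,w)\text{ for all }\pi'\in\Pi\}.$$
This is the Voronoi construction used for degenerating abelian varieties (cf. [FC90]).

**Lemma 5.2.** *The $\kappa_\pi$ are sharp rational polyhedral cones. Their faces form a fan $\operatorname{Vor}(\Pi)$ with support $\Omega$, stable under the maps $(t,w)\mapsto(t,w+A_t\pi)$ for $\pi\in\Pi$. Every rational polyhedral cone in $\Omega$ is covered by finitely many $\kappa_\pi$.*

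*Proof.* We have $(q_{\pi+\pi'}-q_\pi)(t,w+A_t\pi)=q_{\pi'}(t,w)$. So the stated maps permute the $\kappa_\pi$ transitively.

For each of finitely many rational generators $t_k$ of $C$, write $(A_{t_k}\pi,\pi)$ as a positive combination of squares of rational linear forms. These forms cut $P_{\mathbf R}$ into finitely many closed rational cones $R$, on each of which none of them changes sign. For $\pi,\pi'\in R\cap\Pi$ and $t\in C$ we get $(A_t\pi,\pi')\ge0$. Hence $q_{\pi+\pi'}\ge q_\pi+q_{\pi'}$ on $C\times P_{\mathbf R}$. By Gordan's lemma each monoid $R\cap\Pi$ is finitely generated. So finitely many inequalities $q_\pi\ge0$ define $\kappa_0$.

If $w\notin\operatorname{Im}A_t$, some $\pi\in\Pi\cap\operatorname{Ker}A_t$ has $q_\pi(t,w)<0$. Thus $\kappa_0\subset\Omega$, and in particular $\kappa_0$ is sharp. The intersection $\kappa_\pi\cap\kappa_{\pi'}$ is the face of either cone on which $q_\pi=q_{\pi'}$. So the faces form a fan.

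Let $\rho\subset\Omega$ be a cone with rational generators $x_1,\dots,x_r$. For each $k$, the numbers $q_\pi(x_k)$ are bounded below and have bounded denominators. By Dickson's lemma there is a finite set $\Pi_\rho\subset\Pi$ such that each vector $(q_\pi(x_k))_k$ dominates, coordinatewise, one with $\pi\in\Pi_\rho$. Hence the $\kappa_\pi$ with $\pi\in\Pi_\rho$ cover $\rho$. Every point of $\Omega$ lies in such a cone $\rho$, so the support is $\Omega$. ∎

**5.3.** Fix a decomposition as in Proposition 4.1. In each block choose a lattice $L_B=\bigoplus_lN^l\Pi_l$, with $\Pi_l\subset P$, so that $L_B$ is stable under $\exp N_\Lambda$ and $\bigoplus_BL_B\supset H'$. This is possible by taking $\Pi_0,\Pi_1,\dots$ successively large enough.

We define a fan $\Sigma_B$ in $C\times B_{\mathbf R}$. If $B$ has length $0$, it consists of the faces of $C\times\{0\}$.

Let $B$ have length $j\ge1$. Put $B'=\bigoplus_{l\le j-2}N^lP$, which is zero if $j=1$. For $a\in B'$, let $d(a)$ be the order of $a$ in $B/L_B$, and put
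$$\iota_a(t,w)=(t,\ N_ta+N^jw),\qquad \Sigma_B=\bigcup_{a\in B'}\iota_a\operatorname{Vor}\bigl(d(a)^{-1}\Pi_{j-1}\bigr).$$

*$\Sigma_B$ is a fan.* Suppose $a\ne a'$, so that $j\ge2$. By (B3), $\iota_a\Omega$ and $\iota_{a'}\Omega$ meet only over the face $C_0=\{t\in C\mid A_t=0\}$. Over $C_0$, every one of the Voronoi fans consists of the faces of $C_0\times\{0\}$.

*$\Sigma_B$ is stable under $L_B\rtimes\Lambda$.* For $\gamma=(h,\lambda)$, write
$$\exp(N_\lambda)a+h=a'+N^{j-1}\pi+N^j\pi',\qquad a'\in B',\quad\pi,\pi'\in P .$$
The left side lies in $d(a)^{-1}L_B$, so $\pi\in d(a)^{-1}\Pi_{j-1}$. Moreover $d(a)$ is the order of $a$ in $B/(L_B+N^{j-1}P+N^jP)$, on which $\exp N_\lambda$ is an automorphism. So $d(a')=d(a)$. Since $\gamma\iota_a(t,w)=\iota_{a'}(t,w+A_t\pi)$, Lemma 5.2 gives the claim.

**5.4.** Let $\Sigma$ be the fiber product of the $\Sigma_B$ over $C$. Its cones are the sets
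$$\Bigl\{\bigl(t,\textstyle\sum_Bv_B\bigr)\ \Big|\ (t,v_B)\in\sigma_B\text{ for all }B\Bigr\},\qquad\sigma_B\in\Sigma_B .$$
It is the intersection of a product of fans with a rational subspace. So it is a fan of sharp rational cones, and it is $\Gamma$-stable.

For each cone of $\Sigma$ there is $a\in V$ such that all its elements have the form
$$x=(t,\ N_ta+u),\qquad u\in K_{\mathbf R}\cap\operatorname{Im}N_t .\tag{5.1}$$
Such elements commute. Writing $u=N_tc$, we have $c\in\operatorname{Ker}N_t^2\subset M(t)_0$. So $M(x,W)$ is the direct sum of $M(t)$ and $\mathbf R(e-a)$. Thus the cones of $\Sigma$ are admissible nilpotent cones.

*Proof of* (a)⇒(b). Let $\sigma$ be an admissible nilpotent cone, and let $\rho$ be its image in $C\times B_{\mathbf R}$. We show that finitely many cones of $\Sigma_B$ cover $\rho$. Every $(t,v)\in\rho$ has $v\in\operatorname{Im}N_t$, which settles the case $j=0$.

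For $j\geq1$, by Lemma 5.2 it is enough to find $a\in B'$ with $\rho\subset\iota_a\Omega$. If $j=1$, or if $A_t=0$ on $p(\sigma)$, take $a=0$. Otherwise $j\ge2$, and $\rho$ contains a rational point $(t_1,N_{t_1}b)$ with $b\in B$ and $A_{t_1}$ invertible. For $(t,v)\in\rho$, commutativity gives $N_{t_1}(v-N_tb)=0$, so $v-N_tb\in N^jP_{\mathbf R}$.

Let $a$ be the $B'$-component of $b$. Then $v=N_ta+N^jw$ for some $w$. If $A_t$ is invertible, then $w\in\operatorname{Im}A_t$. If $A_t=0$, then $v=0$ and $w=0$. So $\rho\subset\iota_a\Omega$.

It follows that finitely many cones of $\Sigma$ cover $\sigma$. Intersecting $\sigma$ with them and their faces gives the required subdivision. ∎

## §6. A fan adapted to the Hodge classes

Write $V=B^h\oplus V''$, where $V''$ is the sum of the other blocks. Let $\Sigma''$ be the set of cones
$$\{(t,N_ta)\mid t\in\alpha\},\qquad a\in V'',\quad\alpha\text{ a face of }C .$$
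By (B1) and (B2), the set $\{t\in C\mid N_ta=0\}$ is a face of $C$ for each $a$. So $\Sigma''$ is a fan, and it is stable under $V''\rtimes\Lambda$.

Let $\Sigma^h$ be the fiber product of $\Sigma_{B^h}$ and $\Sigma''$ over $C$. It is a $\Gamma$-stable fan. Its cones have the form (5.1), so they are admissible. For $a\in V$ put
$$\Omega_a=\{(t,N_ta+u)\mid t\in C,\ u\in U_{\mathbf R}\cap\operatorname{Im}N_t\}.$$
This set depends only on the $V''$-component of $a$. By Lemma 5.2, each rational polyhedral cone in $\Omega_a$ is covered by finitely many cones of $\Sigma^h$ contained in $\Omega_a$.

*Proof of* (a)⇒(c). Let $(\sigma,F)$ lie over $s$. Write $F=F''\oplus\mathbf C(e-b)$ with $F''\in Z'$. Choose a rational point $(t_1,N_{t_1}a)\in\sigma$ with $t_1\in C^\circ$ and $a\in V$.

Transversality gives $N_{t_1}(a-b)\in F''^{-1}$. By strictness and (a), we get $a-b\in F''^0+K_{\mathbf C}$. Therefore
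$$N_t(a-b)\in F''^{-1}\qquad\text{for all }t.\tag{6.1}$$
Since $U\subset F''^{-1}$, every element of $\Omega_a$ satisfies transversality for $F$.

Let $(t,v)\in\sigma$ be rational, and put $u=v-N_ta$. Commutativity gives $u\in\operatorname{Ker}N_{t_1}=K$. Admissibility gives $u\in\operatorname{Im}N_t\subset\operatorname{Im}N$, so $u\in M_{-2}$. Transversality and (6.1) give $u\in F''^{-1}$. Hence $u\in U$, and so $\sigma\subset\Omega_a$.

Cover $\sigma$ by finitely many cones $\tau\in\Sigma^h$ contained in $\Omega_a$, keeping those with $\dim(\tau\cap\sigma)=\dim\sigma$. Each such $\tau$ is admissible, satisfies transversality for $F$, and meets $p^{-1}(C^\circ)$. So $(\tau,F)$ is a nilpotent orbit. ∎

This completes the proof of Theorem 1.

## §7. Finite families in arbitrary weights

We now prove Theorem 2. Since $p(\sigma_i)=C$, we may move $F_i$ by $\exp(\sigma_{i,\mathbf C})$ and assume $\operatorname{gr}^WF_i=F'$ for all $i$.

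**7.1.** Let $G$ be the group of automorphisms of $(H_{\mathbf Q},W)$ which are the identity on $\operatorname{gr}^W$. It acts on $\mathfrak g$ by conjugation, written $g\cdot x$. Call a subgroup of $G$ a *lattice group* if it is the stabilizer of a lattice in $H_{\mathbf Q}$.

A lattice group has bounded denominators. Conversely, every subset of $G$ with bounded denominators lies in a lattice group. Indeed, split $W$ over $\mathbf Z$ as $H=\bigoplus H_w$. If $n(g-1)H\subset H$, then $g$ stabilizes $\bigoplus n^wH_w$.

Choose rational linear sections $x_i:\Lambda_{\mathbf R}\to\sigma_{i,\mathbf R}$ of $p$. For $(\lambda,\gamma)\in\Gamma$, the element $\gamma\exp(-x_i(\lambda))$ lies in $G$ and acts on $\sigma_i$ as $\gamma$ does. These elements have bounded denominators, so they lie in a lattice group $G_*$. It is therefore enough to find subdivisions whose $G_*$-translates form a weak fan.

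**7.2.** Fix a face $\alpha$ of $C$, and put $\sigma_i^\alpha=\sigma_i\cap p^{-1}(\alpha)$. This is a face of $\sigma_i$ mapping onto $\alpha$, and $(\sigma_i^\alpha,F_i)$ is a nilpotent orbit.

Let $M_i$ be its relative monodromy filtration at interior points. All elements of $\sigma_i^\alpha$ lower $M_i$ by $2$. By (H1) it follows that $M_i=M(x,W)$ for every $x\in\sigma_i$ with $p(x)\in\alpha^\circ$.

Put $\bar H_i=\operatorname{gr}^{M_i}H_{\mathbf Q}$. It carries the induced filtrations $W$ and $\bar F_i$, and operators $\bar x$ of degree $-2$ for $x\in\sigma_i^\alpha$. The space $\operatorname{gr}^W\bar H_i$, with its Hodge structure, is canonically independent of $i$.

There are rational splittings $\phi_i:\bar H_i\to H_{\mathbf Q}$ of $M_i$ such that

- $\phi_i$ preserves $W$;
- $x\phi_i=\phi_i\bar x$ for $x\in\sigma_i^\alpha$;
- $\operatorname{gr}^W\phi_i$ is independent of $i$.

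Indeed, these are affine linear conditions over $\mathbf Q$. By (H2), Deligne's splittings of the $(M_i,F_i)$ form a complex solution.

Let $x\in\sigma_i$ and $x'\in\sigma_j$ satisfy $p(x)=p(x')\in\alpha^\circ$. We say that $\gamma\in G$ *matches* $x$ with $x'$ if $\gamma M_i=M_j$ and the induced map $\bar\gamma:\bar H_i\to\bar H_j$ satisfies $\bar\gamma\bar x=\bar x'\bar\gamma$. This holds in particular if $\gamma\cdot x=x'$.

**Lemma 7.3.** *Fix $\alpha,i,j$ and a lattice group. As $\gamma$ runs over the elements of this group which match some $x$ with some $x'$, only finitely many maps $\bar\gamma$ occur.*

*Proof.* If $\alpha=\{0\}$, then $\bar\gamma$ is the identity. Assume $\alpha\ne\{0\}$.

We first show that $\bar\gamma\bar F_i=\bar F_j$. There is at most one complex linear map $\bar H_{i,\mathbf C}\to\bar H_{j,\mathbf C}$ of degree $0$ which preserves $W$, is the identity on $\operatorname{gr}^W$, and intertwines $\bar x$ with $\bar x'$. For otherwise the difference of two such maps would have a nonzero class in $\operatorname{gr}^W_w\operatorname{Hom}$ for some $w<0$. This class has degree $0$ and is killed by $\operatorname{ad}\bar N_t$, where $t=p(x)$. But the grading on $\operatorname{gr}^W_w\operatorname{Hom}$ splits the monodromy filtration centred at $w$, so the kernel lies in degrees $\le w$.

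Let $z\in\mathbf C^\times$ act by $z^k$ on the Hodge components of type $(k,l)$ of $\bar H_i$ and $\bar H_j$. These actions preserve $W$, agree on $\operatorname{gr}^W$, and multiply both $\bar x$ and $\bar x'$ by $z^{-1}$. By uniqueness they commute with $\bar\gamma$. So $\bar\gamma\bar F_i=\bar F_j$.

Now suppose that $\gamma_n$ matches $x_n$ with $x'_n$, and that the $\bar\gamma_n$ are distinct. After passing to a subsequence we can write
$$(x_n,x'_n)=\sum_{l=1}^ry_{l,n}(\theta_l,\theta'_l),\qquad y_{l,n}>0,\qquad y_{l,n}/y_{l+1,n}\to\infty\quad(l<r),$$
with fixed $(\theta_l,\theta'_l)$ in the cone $\sigma_i^\alpha\times_C\sigma_j^\alpha$. To see this, take a limit direction as the first vector, and subtract its largest multiple that leaves the point in the cone. The remainder is of smaller order and lies in a proper face, so induction applies. Rescaling $(x_n,x_n')$, we may also assume $y_{r,n}\to\infty$.

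The data $(\bar\theta_1,\dots,\bar\theta_r,\bar F_i)$ generate an admissible nilpotent orbit on $(\bar H_{i,\mathbf R},W)$. Admissibility is transported by $\phi_i$, and positivity follows from (H1), since $p(\sum\theta_l)\in\alpha^\circ$. The same holds for $(\bar\theta'_1,\dots,\bar\theta'_r,\bar F_j)$.

Let $s_n$ and $s_n'$ be the canonical splittings of $W$ for $\exp(\sqrt{-1}\bar x_n)\bar F_i$ and $\exp(\sqrt{-1}\bar x'_n)\bar F_j$. The map $\bar\gamma_n$ is an isomorphism between these two mixed Hodge structures and is the identity on $\operatorname{gr}^W$. Hence $\bar\gamma_n=s'_ns_n^{-1}$, which converges by (H4). But all the $\bar\gamma_n$ send one fixed lattice onto another, so they form a discrete set. This is a contradiction. ∎

**7.4.** We define lattice groups $G_\alpha$ and finite sets $E_\alpha$ by descending induction on $\dim\alpha$. Choose $G_\alpha$ to contain $G_*$ and all elements of $G$ occurring in the $E_{\alpha'}$ with $\alpha'\supsetneq\alpha$. Let $E_\alpha$ be the set of triples $(i,j,g)$ with
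$$g=\phi_j\bar\gamma\phi_i^{-1}\in G,$$
where $\gamma\in G_\alpha$ matches some point of $\sigma_i$ with some point of $\sigma_j$ over $\alpha^\circ$. This set is finite by Lemma 7.3. We call such a triple an *arrow*, and give it the domain
$$D(g)=\{x\in\sigma_i^\alpha\mid g\cdot x\in\sigma_j\},$$
a closed rational polyhedral cone. Arrows have two properties.

(i) For $x\in\sigma_i$ and $x'\in\sigma_j$ over $\alpha^\circ$, the element $\gamma$ matches $x$ with $x'$ if and only if $g\cdot x=x'$. Hence over $\alpha^\circ$ the arrows form a groupoid. The identities and the inverses of arrows are arrows, and so is the composite of two arrows which are composable at some point.

(ii) Let $g\in E_\alpha$, and let $D(g)$ meet $p^{-1}(\beta^\circ)$ for a face $\beta$ of $\alpha$. Then $g$ agrees on $D(g)\cap\sigma_i^\beta$ with an arrow of $E_\beta$.

Property (i) is immediate from the choice of the $\phi_i$. For (ii) we may assume $\beta\neq\alpha$, so that $g\in G_\beta$. Then $g$ matches $x$ with $g\cdot x$ for each $x\in D(g)$ over $\beta^\circ$. By (i) for $\beta$, the associated arrow of $E_\beta$ sends these $x$ to $g\cdot x$. They are dense in $D(g)\cap\sigma_i^\beta$, so (ii) follows.

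**7.5.** Choose finite rational subdivisions $T_i$ of the $\sigma_i$ in which every $D(g)$ is a union of cones. For $x\in\sigma_i$, let $T_i(x)$ be the relatively open cone of $T_i$ containing $x$. If $p(x)\in\alpha^\circ$, define the *cell* of $x$ by
$$c_i(x)=\bigcap_{(i,j,g)\in E_\alpha,\ x\in D(g)}g^{-1}\cdot T_j(g\cdot x).$$
This is a relatively open rational polyhedral cone contained in $T_i(x)$. Its closure is the intersection of the closures of the terms. All points of $T_i(x)$ lie in the domains of the same arrows, so the cells form a finite partition of $\sigma_i$. By (i), we have $g\cdot c_i(x)=c_j(g\cdot x)$ for each arrow $g$ in the intersection.

*The closure of a cell is a union of cells.* Let $y\in\overline{c_i(x)}$, and let $g$ be an arrow in the intersection defining $c_i(x)$. Then $y\in D(g)$, so $c_i(y)\subset D(g)$. By (ii),
$$g\cdot c_i(y)=c_j(g\cdot y)\subset T_j(g\cdot y)\subset\overline{T_j(g\cdot x)} .$$
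Hence $c_i(y)\subset\overline{c_i(x)}$.

If an arrow maps a cell to itself, it permutes the extremal rays of the closure of that cell. Being unipotent, it is then the identity on the cell. So we can choose a rational point $r(c)$ in each nonzero cell $c$, in such a way that $r(g\cdot c)=g\cdot r(c)$ whenever $c$ lies over $\alpha^\circ$, $g\in E_\alpha$ and $c\subset D(g)$.

Let $\Sigma_i$ be the barycentric subdivision defined by these points. Its nonzero cones are spanned by $r(c_0),\dots,r(c_k)$, where the $c_l$ are nonzero cells of $\sigma_i$ with $c_{l-1}\subset\overline{c_l}\smallsetminus c_l$. By induction on the dimension of cells, $\Sigma_i$ is a simplicial subdivision of $\sigma_i$, and the interior of the cone just described lies in $c_k$. Applying (ii) to each $c_l$, we obtain:

(iii) If $\tau\in\Sigma_i$ has an interior point in the domain of $(i,j,g)\in E_\alpha$, then $g\cdot\tau\in\Sigma_j$.

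**7.6.** *Proof of Theorem 2.* Let $\tau\in\Sigma_i$, $\tau'\in\Sigma_j$ and $\gamma\in G_*$. Suppose that $\gamma\cdot x=x'$ with $x\in\tau^\circ$ and $x'\in\tau'^\circ$, and that $(\gamma\cdot\tau,F)$ and $(\tau',F)$ are both nilpotent orbits. We must show that $\gamma\cdot\tau=\tau'$.

Let $p(x)\in\alpha^\circ$. Then $\gamma\in G_\alpha$ matches $x$ with $x'$. The associated arrow $g$ satisfies $g\cdot x=x'$, so $g\cdot\tau=\tau'$ by (iii).

Let $y\in\tau$. The elements $\gamma\cdot y$ and $g\cdot y$ have the same image under $p$. Both lower $M_j$ by $2$, and both induce $\bar\gamma\bar y\bar\gamma^{-1}$ on $\bar H_j$. Both satisfy transversality for $F$.

By (H2), $(M_j,F)$ is a mixed Hodge structure. The difference $\gamma\cdot y-g\cdot y$ is a real element of $F^{-1}\cap M_{-3}$ in $\operatorname{End}(H_{\mathbf C})$, so it vanishes by (H3). Thus $\gamma\cdot\tau=g\cdot\tau=\tau'$. ∎

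## §8. Log intermediate Jacobians

Return to the setting of §0, and shrink $S$ around $s$. By [KNU13, Theorems 3.2.8 and 3.3.3], a $\Gamma$-stable weak fan $\Sigma$ defines a Hausdorff relative log manifold $J_\Sigma$ over $S$. It classifies the extensions of $\mathbf Z$ by $H'$, as log mixed Hodge structures, with the following property at every point: the local monodromy cone lies in a cone of $\Sigma$, and the smallest such cone forms a nilpotent orbit with the limit Hodge filtration.

In these terms, Theorem 1(c) gives one model which receives every extension over a log point above $s$, after a log modification of that point. The fan itself is never subdivided, in contrast with [KNU10a, §10]. Theorem 1(d) shows that no such model exists when (0.1) fails. Theorem 2 has the following consequence.

**Corollary.** *Let $\nu_1,\dots,\nu_m$ be admissible normal functions on $S^*$, with $\dim S$ arbitrary. Near $s$, there are a $\Gamma$-stable weak fan $\Sigma$ and a log modification $S'\to S$, which is an isomorphism over $S^*$, such that every $\nu_i$ extends to a morphism $S'\to J_\Sigma$.*

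*Proof.* Each $\nu_i$ extends to a log mixed Hodge structure on $S$. Its local monodromy cone $\sigma_i$ at $s$ is the graph of a linear map on $C$, and it forms a nilpotent orbit over $s$. Apply Theorem 2 to these cones.

The subdivision $\Sigma_i$ projects to a subdivision of $C$, which defines a log modification $S_i\to S$. At each point of $S_i$, the local monodromy cone of $\nu_i$ is a member of $\Sigma_i$. It forms a nilpotent orbit with the limit Hodge filtration, because the pull-back is a log mixed Hodge structure. So $\nu_i$ defines a morphism $S_i\to J_\Sigma$. Take for $S'$ the log modification given by a common refinement. ∎

The same $\Sigma$ and $S'$ serve for every admissible normal function whose class in $H^1(\Lambda,H')$ equals that of some $\nu_i$, since its cone is a $\Gamma$-translate of $\sigma_i$.

## §9. Examples

**9.1.** If $N_t^2=0$ for $t\in C^\circ$, then $\operatorname{Ker}N_t=M(t)_{-1}$ is constant on $C^\circ$, and (a) holds. This covers degenerating abelian varieties and nodal degenerations of odd-dimensional varieties, with any number of parameters.

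**9.2.** Put $E_q=\mathbf C^\times/q^{\mathbf Z}$, and let $Y$ be a fixed elliptic curve. Let $H'=H^3(E_{q_1}\times E_{q_2}\times Y)(2)$ over the punctured bidisc. Choose bases $e_k,f_k$ of $H^1(E_{q_k})$ with $N_ke_k=f_k$, and take $0\ne y\in H^1(Y)$. The class $(e_1\otimes f_2-f_1\otimes e_2)\otimes y$ is killed by $N_1+N_2$ but not by $N_1$. So (b), (c) and (d) all fail.

They also fail at every large complex structure limit of Calabi–Yau threefolds with at least two moduli. There the line $N_t\operatorname{gr}^M_2\subset\operatorname{gr}^M_0$ moves with $t$, whereas (a) forces it to be constant.

**9.3.** We show that Theorem 2 fails for infinite families. Over the punctured bidisc, put $q=q_1^2q_2$ and $q'=q_1q_2^2$, and let
$$H'=\operatorname{Sym}^2H^1(E_q)\otimes H^1(E_{q'})(2).$$
Then $V=\mathbf Q[A,B]/(A^3,B^2)$, and $N_t$ is multiplication by $t_1A+t_2B$. Here $C$ is spanned by $(2,1)$ and $(1,2)$. The orbit $Z'$ contains the split filtration for which monomials of degree $k$ have type $(1-k,1-k)$. Let $F$ be its direct sum with $\mathbf Ce$.

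For rational $t\in C^\circ$, put $u=t_1A^2-t_2AB$ and $\ell(t')=t_1t'_2-t_2t'_1$. Then $N_{t'}u=\ell(t')A^2B$. So the cone
$$\sigma_t=\{(t',\ell(t')u)\mid t'\in C\}$$
is commutative. It is admissible, since $u\in M(t')_{-2}$ for all nonzero $t'\in C$. As $u$ has type $(-1,-1)$, the pair $(\sigma_t,F)$ is a nilpotent orbit.

Suppose that a weak fan carries $(C\times\{0\},F)$ and all the $(\sigma_t,F)$. Choose $C_1$, $\tau$ and $t$ as in §3, with $F$ in place of $F_0$. Some two-dimensional piece of $\sigma_t$ containing $(t,0)$ lies in a cone $\tau'$ of the weak fan for which $(\tau',F)$ is a nilpotent orbit.

The face of $\tau'$ having $(t,0)$ in its interior equals $\tau$, by the weak fan condition. Hence $\sigma_t$ commutes with $C_1\times\{0\}$. This forces $N_{t'}u=0$ for all $t'$, which is false.

We may multiply $u$ by an integer to make the monodromy integral, and the argument is unchanged. These nilpotent orbits are then admissible normal functions on the punctured bidisc. So no single $J_\Sigma$ receives all admissible normal functions of this $H'$, even if the log modification may depend on the normal function.

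## §10. Relationship with other works

The case $\dim C=1$ of (a)⇒(b) is the main theorem of [KNU10a]. The idea of refining the lattice according to the denominator $d(a)$ comes from there. For abelian degenerations, fans of Voronoi type are classical; see [FC90].

Weak fans were introduced in [KNU10b]. In [KNU13, §7.2], a product of elliptic curves as in 9.2 is used to show that the connected Néron model needs a weak fan rather than a fan. Our proof of (b)⇒(a) is a general form of that observation. Completeness of weak fans is also discussed in [KNU13, §7]; our statements refer to the definitions in §2. In the pure case, Watanabe [Wat08] showed that complete fans need not exist.

Over surfaces, Nakayama extended one admissible normal function to a log Néron model [Nak12], and then one normal function together with the zero section [Nak15]. Over any base, [KNU14] constructs a model adapted to a single normal function.

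Deng and Robles [DR23] construct weak fans for two-parameter period maps, including mixed ones. They prove a finiteness theorem for cones of any dimension, and they identify the subdivision step as the obstacle in dimension at least three. Deng and Tsimerman [DT25] complete period maps in all dimensions without constructing a weak fan.

Theorem 2 carries out the subdivision step in all dimensions when the graded quotients are given. It is local on the base, so it does not contain the global result of [DR23]. Lemma 7.3 is a relative of the finiteness theorem in [DR23], and of the way Brosnan and Pearlstein [BP13] deduce finiteness from the boundedness of the canonical splitting. The device of obtaining a rational grading from a linear system also appears in [DR23].

## References

[BP13] P. Brosnan and G. Pearlstein, *On the algebraicity of the zero locus of an admissible normal function*, Compositio Math. 149 (2013).

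[CK82] E. Cattani and A. Kaplan, *Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure*, Invent. Math. 67 (1982).

[CKS86] E. Cattani, A. Kaplan and W. Schmid, *Degeneration of Hodge structures*, Ann. of Math. 123 (1986).

[DR23] H. Deng and C. Robles, *Completion of two-parameter period maps by nilpotent orbits*, arXiv:2312.00542.

[DT25] H. Deng and J. Tsimerman, *On the generalized toroidal completion of period mappings*, arXiv:2506.10109.

[FC90] G. Faltings and C.-L. Chai, *Degeneration of Abelian Varieties*, Springer, 1990.

[Kas86] M. Kashiwara, *A study of variation of mixed Hodge structure*, Publ. RIMS 22 (1986).

[KNU08] K. Kato, C. Nakayama and S. Usui, *SL(2)-orbit theorem for degeneration of mixed Hodge structure*, J. Algebraic Geom. 17 (2008).

[KNU10a] K. Kato, C. Nakayama and S. Usui, *Log intermediate Jacobians*, Proc. Japan Acad. Ser. A 86 (2010). Numbering as in arXiv:0906.3376.

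[KNU10b] K. Kato, C. Nakayama and S. Usui, *Néron models in log mixed Hodge theory by weak fans*, Proc. Japan Acad. Ser. A 86 (2010), 143–148.

[KNU13] K. Kato, C. Nakayama and S. Usui, *Classifying spaces of degenerating mixed Hodge structures, III: Spaces of nilpotent orbits*, J. Algebraic Geom. 22 (2013), 671–772. Numbering as in arXiv:1011.4353.

[KNU14] K. Kato, C. Nakayama and S. Usui, *Néron models for admissible normal functions*, Proc. Japan Acad. Ser. A 90 (2014), 6–10.

[Nak12] C. Nakayama, *Log Néron models over surfaces*, J. Math. Sci. Univ. Tokyo 19 (2012), 613–659.

[Nak15] C. Nakayama, *Log Néron models over surfaces, II*, Hokkaido Math. J. 44 (2015), 365–385.

[Sch73] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

[Wat08] K. Watanabe, *A counterexample to a conjecture of complete fan*, J. Math. Kyoto Univ. 48 (2008).
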